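# Critical displacement of dipole oscillations and the superfluid critical momentum of lattice bosons near the Mott transition

Claude

*Autonomous unpublished manuscript*

## Abstract

We derive the threshold for dynamical instability of dipole oscillations in the trapped Bose-Hubbard model, using the Gutzwiller approximation for a wide trap near the unit-filling Mott transition. The regions of unit filling act as Josephson junctions, whose critical phase and critical energy we obtain in closed form. For confinement along one direction, the critical displacement vanishes as $D_c\propto(U_c-U)^{5/4}$ and the lowest dipole frequency as $\omega_D\propto(U_c-U)^{1/4}$. Their product is $\sqrt{18/5\pi}$ times the critical current of the homogeneous system, whatever the trap curvature and the atom number. The homogeneous critical momentum can therefore be extracted from center-of-mass motion alone. In isotropic two- and three-dimensional traps we find $D_c\propto U_c-U$ instead. We also show that the Landau and dynamical critical momenta coincide exactly at the bottleneck of the flow. This accounts for the numerically observed agreement between the maximum local momentum and the homogeneous threshold.

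## I. INTRODUCTION

Displacing the trap is a standard way to probe superflow in optical lattices [1–3]. Above a critical momentum the flow suffers a Landau instability (LI) or a dynamical instability (DI) [4]. For weak interactions the DI threshold is $\pi/2$, and it translates into a known critical displacement [5]. At integer filling the threshold falls to zero at the Mott transition [6], as has been observed with a moving lattice [7].

Saito, Danshita, Ozaki, and Nikuni [8] asked whether dipole oscillations can detect this reduced threshold. In their Gutzwiller simulations, damping began when the largest *local* momentum reached the homogeneous DI threshold at unit filling. The center-of-mass (COM) momentum was much smaller. They concluded that the local momentum has to be measured. The agreement was numerical, and no formula for the critical displacement was given.

Several related results are known. Snoek [9] found numerically that the dipole frequency vanishes at the Mott transition in one dimension (1D), but not in 2D or 3D. Montangero *et al.* [10] simulated the damping in small 1D systems beyond mean-field theory. Vishveshwara and Lannert [11] described fully formed Mott shells as tunnel junctions with a sinusoidal current-phase relation. Buonsante, Orefice, and Smerzi [12] showed that the LI and DI coincide for a Gaussian ansatz in the quantum phase model. The local sound-velocity criterion for flow over a smooth barrier is also well established [13]. To our knowledge, none of this work gives the critical displacement near the Mott transition in terms of the homogeneous critical momentum.

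In this paper we obtain that relation. Let $D_c$ be the critical displacement and $\omega_D$ the lowest small-amplitude dipole frequency. Let $I_c$ and $p_c$ be the critical current and momentum of the homogeneous $d$-dimensional lattice at unit filling. For confinement along one direction, and in units where the hopping, $\hbar$, and the lattice constant equal one, we find as $U\to U_c$

$$
\omega_D D_c=\sqrt{\frac{18}{5\pi}}\;I_c,\qquad p_c^3\simeq0.283\,d\,\omega_D D_c. \tag{1}
$$

No local measurement is needed. The homogeneous stability criteria below are exact within the Gutzwiller approximation. The trap results are the leading order of a matched asymptotic expansion of its hydrodynamic limit. We estimate the neglected terms, but we do not prove convergence of the lattice dynamics to that limit.

Section II sets up the model and its hydrodynamics. Section III treats homogeneous flow. Section IV derives Eq. (1), and Sec. V treats isotropic traps. Section VI is a summary.

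## II. MODEL AND FORMULATION

### A. Bose-Hubbard model

The Hamiltonian is

$$
\hat H=-\sum_{\mathbf j}\sum_{\alpha=1}^d\big(\hat a^\dagger_{\mathbf j}\hat a_{\mathbf j+\mathbf e_\alpha}+\text{H.c.}\big)+\frac U2\sum_{\mathbf j}\hat n_{\mathbf j}(\hat n_{\mathbf j}-1)+\sum_{\mathbf j}(V_{\mathbf j}-\mu_0)\hat n_{\mathbf j}. \tag{2}
$$

The gas starts in its ground state, and at $t=0$ the trap is shifted by $D$ along $x$. In Sec. IV we take $V=\Omega x^2$. This describes a chain if $d=1$ and a transversely uniform slab if $d=2,3$; currents and atom numbers are then counted per row of sites. In Sec. V we take $V=\Omega|\mathbf x|^2$. As in Ref. [8], the central density exceeds one.

### B. Gutzwiller approximation

Consider a product state with order parameter $\langle\hat a_{\mathbf j}\rangle=\Phi e^{i\mathbf p\cdot\mathbf j}$ at chemical potential $\mu$. After the phase is removed, each site is in the ground state of

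$$
\hat h=\frac U2\hat n(\hat n-1)-\mu\hat n-g(\hat a+\hat a^\dagger),\qquad g=z\Phi,\qquad z=2\sum_\alpha\cos p_\alpha. \tag{3}
$$

Let $\varepsilon(g)$ be the lowest eigenvalue of $\hat h$. The grand potential per site is $G(\mu,\mathbf p)=\varepsilon(g)+g^2/z$, and self-consistency makes it stationary in $g$. The density, condensate density, and current are therefore

$$
n=-G_\mu,\qquad n^{\rm c}=\Phi^2=-G_z,\qquad I_\alpha=G_{p_\alpha}=2n^{\rm c}\sin p_\alpha, \tag{4}
$$

where subscripts on $G$ denote derivatives. The compressibility is $\kappa=-G_{\mu\mu}$.

### C. Hydrodynamic equations

In a wide trap, each site follows the homogeneous state belonging to the local density and the local momentum $\mathbf p=\nabla\theta$, where $\theta$ is the condensate phase. The Gutzwiller Lagrangian density becomes $-n\,\partial_t\theta-e(n,\nabla\theta)-(V-\mu_0)n$, with $e$ the homogeneous energy per site. Eliminating $n$ leaves $-G(\mu,\nabla\theta)$, so

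$$
\partial_t n+\nabla\cdot\mathbf I=0,\qquad \mu=\mu_0-V-\partial_t\theta, \tag{5}
$$

with $n$ and $\mathbf I$ given by Eq. (4).

We define $\delta=1-U/U_c>0$ and the trap scale $R=\Omega^{-1/2}$. Around unit filling the healing length is of order $\delta^{-1/2}$, and we shall see that $n^{\rm c}$ varies over a length of order $R\delta^{1/2}$. Our regime is thus

$$
R^{-1}\ll\delta\ll1. \tag{6}
$$

We take $\Omega\to0$ at fixed $\mu_0$ first, and then $\delta\to0$. In order-of-magnitude estimates, lengths, times, and phases are measured in units of $R$, which removes $\Omega$ from Eq. (5).

## III. CRITICAL MOMENTA IN HOMOGENEOUS OPTICAL LATTICES

### A. Landau instability

Hydrodynamics sees only long waves, so we first check that it misses no instability below the Landau threshold. Assume $\cos p_\alpha>0$ for all $\alpha$.

Let $|\lambda\rangle$ be the real excited states of $\hat h$, with excitation energies $\Delta_\lambda$. Admix them on site $\mathbf j$ with amplitudes $\eta_{\mathbf j\lambda}$. Because $g=z\Phi$, the linear terms cancel, and the grand potential changes by

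$$
\sum_{\mathbf j,\lambda}\Delta_\lambda|\eta_{\mathbf j\lambda}|^2-\sum_{\mathbf k}z(\mathbf p+\mathbf k)\,|\xi_{\mathbf k}+i\zeta_{\mathbf k}|^2. \tag{7}
$$

Here $\xi+i\zeta$ is the change of the order parameter. To first order,

$$
\xi_{\mathbf j}=\sum_\lambda\langle0|\hat a+\hat a^\dagger|\lambda\rangle\,{\rm Re}\,\eta_{\mathbf j\lambda},\qquad
\zeta_{\mathbf j}=\sum_\lambda\langle0|\hat a-\hat a^\dagger|\lambda\rangle\,{\rm Im}\,\eta_{\mathbf j\lambda}.
$$

By the Cauchy-Schwarz inequality, the minimum of the on-site term at fixed $\xi$ and $\zeta$ is $\xi^2/\chi_++\zeta^2/\chi_-$, where $\chi_\pm=\sum_\lambda\langle0|\hat a\pm\hat a^\dagger|\lambda\rangle^2/\Delta_\lambda$. These are the responses to a change of the modulus and of the phase of $g$. Hence $\chi_+=d\Phi/dg$ and $\chi_-=\Phi/g=1/z$. With $m=1/\chi_+-z$, the minimum of Eq. (7) is

$$
\sum_{\mathbf k}\Big[(m+e_{\mathbf k})|\xi_{\mathbf k}|^2+e_{\mathbf k}|\zeta_{\mathbf k}|^2-2B_{\mathbf k}\,{\rm Im}(\xi_{\mathbf k}^*\zeta_{\mathbf k})\Big], \tag{8}
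$$

where $e_{\mathbf k}=4\sum_\alpha\cos p_\alpha\sin^2(k_\alpha/2)$ and $B_{\mathbf k}=2\sum_\alpha\sin p_\alpha\sin k_\alpha$.

Stability at $\mathbf k\ne0$ means $e_{\mathbf k}(m+e_{\mathbf k})\ge B_{\mathbf k}^2$. A second use of the Cauchy-Schwarz inequality gives $B_{\mathbf k}^2\le4e_{\mathbf k}\sum_\alpha\sin p_\alpha\tan p_\alpha$. This bound is saturated as $\mathbf k\to0$ along $k_\alpha\propto\tan p_\alpha$. The flow is therefore energetically stable at all wavelengths if and only if

$$
m\ge4\sum_\alpha\sin p_\alpha\tan p_\alpha. \tag{9}
$$

Differentiating $g=z\Phi(g)$ gives $\partial_zn^{\rm c}=2n^{\rm c}/m$. For flow along $x$, it follows that $G_{pp}=2n^{\rm c}(\cos p-4\sin^2p/m)$. On the equilibrium branch, where $m>0$, Eq. (9) is thus the condition $G_{pp}\ge0$. Where it holds strictly, Eq. (7) is positive apart from the global phase, and no mode can grow exponentially.

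### B. Dynamical instability

Linearizing Eq. (5) with a perturbation proportional to $e^{ik(x-ct)}$ gives the usual hydrodynamic sound velocities [14],

$$
c=\frac{G_{\mu p}\pm\sqrt{G_{\mu p}^2+\kappa G_{pp}}}{\kappa}. \tag{10}
$$

The long-wavelength DI occurs when $G_{\mu p}^2+\kappa G_{pp}<0$.

Let $I_{\rm LI}(\mu)$ be the current at the Landau threshold $p_{\rm LI}(\mu)$. Since $G_{pp}=0$ there, $dI_{\rm LI}/d\mu=G_{\mu p}$. A bottleneck of the flow is a local minimum of $I_{\rm LI}(\mu)$, so at a bottleneck $G_{\mu p}$ vanishes too.

Now raise $p$ slightly above $p_{\rm LI}$ at this $\mu$. Provided $G_{ppp}<0$, the term $\kappa G_{pp}$ is negative and of first order in $p-p_{\rm LI}$, whereas $G_{\mu p}^2$ is of second order. The DI sets in at once. Together with Sec. III A, this shows that *the Landau and dynamical critical momenta coincide exactly at a bottleneck.*

### C. Vicinity of the Mott transition

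Put $u=\mu/U$. Fourth-order perturbation theory around the singly occupied state [15] gives $\varepsilon=-\mu-\chi g^2/U+bg^4/U^3+O(g^6)$, with

$$
\chi=\frac1u+\frac2{1-u},\qquad
b=\chi\left[\frac1{u^2}+\frac2{(1-u)^2}\right]-\frac6{(1-u)^2(3-2u)}. \tag{11}
$$

Eliminating $g$, we obtain

$$
G=-\mu-\frac{U\gamma^2}{4b}+O(\gamma^3),\qquad \gamma=\chi(u)-\frac Uz. \tag{12}
$$

Let $\sigma=1+\sqrt2$. The tip of the Mott lobe is the minimum of $\chi$, at $u_0=1/\sigma$. There $\chi=\sigma^2$, $\chi''=\sqrt2\sigma^4$, and $b=b_0=(509+360\sqrt2)/17$, and the critical interaction is $U_c=2d\sigma^2$. We introduce scaled variables $s$ and $q$ by

$$
u-u_0=-2^{1/4}\sigma^{-1}\sqrt\delta\;s,\qquad p=\sqrt{2d\delta}\;q. \tag{13}
$$

Up to relative corrections $O(\delta^{1/2})$, we have $\gamma=\sigma^2\delta\,r$ with $r=1+s^2-q^2$, and

$$
n^{\rm c}=A\delta\,r,\qquad I=I_0\,rq,\qquad I_0=2A\delta\sqrt{2d\delta},\qquad A=\frac{\sigma^6}{2b_0}\simeq1.653. \tag{14}
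$$

Since $G+\mu\propto-r^2$, the derivative $G_{pp}$ is proportional to $r-2q^2$. The discriminant in Eq. (10) is proportional to $4s^2q^2+(r+2s^2)(r-2q^2)=r(3r-2)$. Hence

$$
\text{LI:}\quad 3q^2>1+s^2,\qquad\qquad\text{DI:}\quad r<\tfrac23. \tag{15}
$$

The Landau current is proportional to $(1+s^2)^{3/2}$. The bottleneck is at $s=0$, which is unit filling to this order. There we recover the known result [6]

$$
p_c=\sqrt{\frac{2d\delta}3},\qquad I_c=\frac{2I_0}{3\sqrt3}=\frac{2A}{d}\,p_c^3. \tag{16}
$$

The same expansion shows how the two thresholds merge at exactly unit filling. The condition $n=1$ gives $\chi'=\gamma b'/2b$. Then, to leading order, $G_{\mu p}=-Ib'/(2bU)$, $\kappa=\sqrt2\,n^{\rm c}/U$, and $G_{ppp}=-6Ap/d$. The separation of the thresholds is $G_{\mu p}^2/(\kappa|G_{ppp}|)$. With $b'(u_0)\simeq-82.95$, this gives

$$
\frac{p_{\rm DI}-p_{\rm LI}}{p_c}\simeq\frac{(b'/b_0)^2}{18\sqrt2\,\sigma^2}\,\delta\simeq0.013\,\delta. \tag{17}
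$$

The small coefficient explains why the two curves of Ref. [8] nearly coincide at strong coupling.

## IV. DIPOLE OSCILLATIONS WITH CONFINEMENT ALONG ONE DIRECTION

Let $\pm x_1$ be the points where the equilibrium chemical potential equals $u_0U$. At $U=U_c$ the condensate density vanishes at these points and nowhere else inside the cloud. For small $\delta$ the cloud therefore consists of a core and two wings, joined by narrow necks at $\pm x_1$. We solve the necks and the outer regions separately and then match them. The approximations are checked in Sec. IV D.

### A. Current-phase relation of a neck

In the right neck, Eq. (13) gives

$$
s=\frac{x-x_1}{w},\qquad w=\frac{2^{1/4}U\sqrt\delta}{2\sigma\Omega x_1}. \tag{18}
$$

The neck stores a negligible number of atoms, so the current is uniform across it:

$$
(1+s^2-q^2)\,q=I/I_0. \tag{19}
$$

For $|I|>I_c$ there is no superfluid solution at $s=0$. For $0<|I|\le I_c$ there are two roots at each $s$.

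The lower root satisfies $3q^2\le1+s^2$ and is energetically stable at all wavelengths. The upper root satisfies $3q^2>1+s^2$, so that $|q|>1/\sqrt3$ and

$$
r=\frac{|I|}{I_0|q|}<\frac{\sqrt3\,I_c}{I_0}=\frac23.
$$

By Eq. (15), the upper root is dynamically unstable wherever it occurs. *The only dynamically stable state of the neck is the lower root at every $s$.*

On this branch, the phase difference across the neck and the stored energy $E=\int_0^\varphi I\,d\varphi'$ are

$$
\varphi=\varphi_0\int_{-\infty}^\infty q\,ds,\qquad
E=I_0\varphi_0\int_{-\infty}^\infty\left[\frac{(1+s^2)q^2}2-\frac{q^4}4\right]ds, \tag{20}
$$

where $\varphi_0=w\sqrt{2d\delta}$. The phase is an odd, increasing function of $I$. For small currents $q=I/[I_0(1+s^2)]$, so $\varphi=LI$ with the inductance

$$
L=\pi\varphi_0/I_0. \tag{21}
$$

The branch ends at $I=I_c$, where both integrals are elementary. Put $q=y/\sqrt3$ with $0<y\le1$, and let $W=\sqrt{y(y+2)}$. Equation (19) becomes

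$$
s^2=\frac{(1-y)^2(2+y)}{3y},\qquad\text{that is,}\qquad |s|=\frac{2-y-y^2}{\sqrt3\,W}.
$$

The bracket in Eq. (20) becomes $(y^4+4y)/36$. Integrating by parts, we find

$$
\frac{\varphi_c}{\varphi_0}=\frac23\int_0^1\frac{2-y-y^2}{W}\,dy
=\Big[\tfrac13(1-y)W+\operatorname{arccosh}(1+y)\Big]_0^1=\ln(2+\sqrt3), \tag{22}
$$

$$
\begin{aligned}
\frac{E_c}{I_0\varphi_0}&=\frac2{9\sqrt3}\int_0^1\frac{(1+y^3)(2-y-y^2)}{W}\,dy\\
&=\frac2{9\sqrt3}\left[\Big(2-y+\frac{y^2+y^3-y^4}5\Big)W\right]_0^1=\frac4{15}.
\end{aligned} \tag{23}
$$

Both antiderivatives follow from $(y^kW)'=[(k+1)y^{k+1}+(2k+1)y^k]/W$.

### B. Equation of motion

Outside the necks the response is linear in $D$. We can use the equilibrium profiles $\kappa(x)$ and $n^{\rm c}(x)$ at $U=U_c$. The density change $n_1$ obeys

$$
n_1=\kappa\,(2\Omega Dx-\partial_t\theta),\qquad \partial_tn_1=-\partial_x(2n^{\rm c}\partial_x\theta), \tag{24}
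$$

with $\theta=n_1=0$ at $t=0$. The solution is odd in $x$.

Let $\ell=x-x_1$. By Eq. (12), both $\kappa$ and $n^{\rm c}$ vanish as $\ell^2$ near the neck. The solution there has a bounded part and a part proportional to $I/\ell$. The latter matches the tail $q\propto s^{-2}$ of Eq. (19). The jump of the bounded part across the neck equals $\varphi$.

For the right wing, define the capacitance, the mean phase, and the transferred atom number:

$$
C=\int_{\rm wing}\kappa\,dx,\qquad \bar\theta=\frac1C\int_{\rm wing}\kappa\theta\,dx,\qquad Q=\int_{\rm wing}n_1\,dx.
$$

In equilibrium $dn/dx=-2\Omega x\kappa$, and the density falls from one to zero across the wing. This gives the sum rule

$$
2\Omega\int_{\rm wing}\kappa x\,dx=1. \tag{25}
$$

Integrating the first of Eqs. (24) over the wing then yields $C\,d\bar\theta/dt=D-Q$. Number conservation gives $dQ/dt=I$.

The mean phase of the core vanishes by symmetry. The remaining parts of $\theta$, in both the core and the wing, are sound modes of finite frequency. Their contribution to $\varphi$ is of relative order $\delta^{1/4}$ (Sec. IV D). To leading order, therefore, $\varphi=\bar\theta$ and

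$$
C\ddot\varphi=-I(\varphi),\qquad \varphi(0)=0,\qquad \dot\varphi(0)=D/C. \tag{26}
$$

The small-amplitude frequency is

$$
\omega_D^2=\frac1{LC}. \tag{27}
$$

Equation (27) can be checked without matching. Define $\Lambda(x)=\int_0^xdx'/2n^{\rm c}(x')$ at nonzero $\delta$. The odd normal modes satisfy

$$
\theta(x)=\omega^2\int_{x'>0}\Lambda(\min(x,x'))\,\kappa(x')\theta(x')\,dx'.
$$

As $\delta\to0$, the ratio $\Lambda/L$ tends to zero in the core and to one in the wing. It is bounded apart from a square-integrable logarithm at the edge of the cloud. The kernel divided by $L$ thus converges in Hilbert-Schmidt norm to a rank-one kernel with eigenvalue $C$. Hence $\omega_D^2LC\to1$ for the lowest mode.

### C. Critical displacement

Equation (26) conserves the energy

$$
\tfrac12C\dot\varphi^2+E(\varphi)=\frac{D^2}{2C}.
$$

If $D^2/2C<E_c$, the phase oscillates periodically inside $(-\varphi_c,\varphi_c)$. The necks stay stable, and there is no damping at this order. If $D^2/2C>E_c$, the phase reaches $\varphi_c$ during the first swing with $\dot\varphi\neq0$. By Sec. IV A, every neck state with a larger phase contains a dynamically unstable segment. The threshold is therefore

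$$
D_c^2=2CE_c. \tag{28}
$$

We now multiply Eqs. (27) and (28) and use Eqs. (16), (21), and (23):

$$
\omega_D^2D_c^2=\frac{2E_c}{L}=\frac{8I_0^2}{15\pi}=\frac{18}{5\pi}\,I_c^2. \tag{29}
$$

The capacitance and the neck width have both cancelled. With Eq. (16), we obtain

$$
p_c^3=\frac d{2A}\sqrt{\frac{5\pi}{18}}\;\omega_DD_c\simeq0.283\,d\,\omega_DD_c, \tag{30}
$$

which completes the derivation of Eq. (1). The result also holds for other smooth, even, single-well traps, because Eq. (25) generalizes to $\int_{\rm wing}\kappa V'\,dx=1$.

Each factor in Eq. (29) can be given separately. Let $\bar x$ be the $\kappa$-weighted mean position of the wing, so that $C=1/(2\Omega\bar x)$ by Eq. (25). Then

$$
D_c=\sqrt{\frac{16\cdot2^{1/4}\sigma A}{15}}\;\frac{d\,\delta^{5/4}}{\Omega\sqrt{x_1\bar x}}\simeq2.25\,\frac{d\,\delta^{5/4}}{\Omega\sqrt{x_1\bar x}}, \tag{31}
$$

$$
\omega_D=\sqrt{\frac{4A}{2^{1/4}\pi\sigma}}\;\Omega\sqrt{\frac{x_1\bar x}d}\;\delta^{1/4}\simeq0.856\,\Omega\sqrt{\frac{x_1\bar x}d}\;\delta^{1/4}. \tag{32}
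$$

Only the equilibrium profile enters. Equation (32) gives the law for the softening found in Ref. [9].

### D. Size of the neglected terms

In the units of Sec. II C, the solution has

$$
w\sim\delta^{1/2},\qquad \varphi\sim\delta,\qquad I\sim\delta^{3/2},\qquad D\sim\delta^{5/4},\qquad \omega_D\sim\delta^{1/4}.
$$

We consider a fixed number of slow periods, that is, times of order $\delta^{-1/4}$.

(i) The chemical potential in the neck changes by $O(D)$. Compared with the scale $\delta^{1/2}$ of Eq. (13), this is $O(\delta^{3/4})$. The neck therefore stays in place.

(ii) In the neck $n-1=O(\delta^{3/2})$, and the driving frequencies are at most $O(1)$. The current varies across the neck by $w\,\partial_tn=O(\delta^2)$ at most, which is $O(\delta^{1/2})$ relative to $I$. This justifies Eq. (19). The correction is enhanced as $|I|\to I_c$, but only in a window that shrinks to zero with $\delta$.

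(iii) The inductance of the outer regions and the corrections to Eq. (14) are of relative order $\delta^{1/2}$, up to logarithms.

(iv) Nonlinear terms in the outer regions are of relative order $D$. Over a slow period their effect accumulates to $O(\delta)$. The local momentum there is $O(D)$ or of the size given by the tail of Eq. (19), well below the local DI threshold.

(v) The sudden shift excites the sound modes of the core and the wings with phase amplitude $O(D)$. Even resonant driving by the neck current adds at most $I/\omega_D=O(D)$. These modes change $\varphi$ by a relative amount $D/\varphi_c=O(\delta^{1/4})$.

The last term is the largest, so Eqs. (29)–(31) have relative corrections $O(\delta^{1/4})$. It can be reduced by moving the trap over a time $\tau$ with $1\ll\tau\ll\omega_D^{-1}$. This lowers the sound amplitudes by a factor of order $1/\tau$, and changes the slow amplitude only at order $(\omega_D\tau)^2$.

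### E. Local momentum and center-of-mass motion

At $D=D_c$ the local momentum peaks at the neck centers, where $q=1/\sqrt3$. Its maximum is therefore $p_c$, the homogeneous DI threshold at unit filling. This is the criterion found numerically in Ref. [8]. In contrast, the COM momentum is $O(D)=O(\delta^{5/4})$. Its ratio to $p_c$ vanishes as $\delta\to0$, which explains the large discrepancy reported there.

The slow mode is nevertheless visible in the COM. The slow part of $n_1$ in the right wing is $-\kappa\dot\varphi$. It contributes $-2\bar xC\dot\varphi/N$ to the COM position, where $N$ is the atom number. The amplitude is $2\bar xD/N$, a fraction of $D$ that stays finite as $\delta\to0$. Both quantities on the right-hand side of Eq. (30) are thus COM observables.

## V. DIPOLE OSCILLATIONS IN ISOTROPIC TRAPS

For $V=\Omega|\mathbf x|^2$ and $d=2,3$, the neck is a ring or a spherical layer of radius $x_1$. It separates the core from a single connected shell. The outer equation is

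$$
\kappa\,\partial_t^2\theta=\nabla\cdot(2n^{\rm c}\nabla\theta),\qquad \theta|_{t=0}=0,\qquad \partial_t\theta|_{t=0}=2\Omega Dx. \tag{33}
$$

The initial data are proportional to $\cos\vartheta$, where $\vartheta$ is the angle from the $x$ axis. They are orthogonal to the only zero modes, which are the constant phases of the core and of the shell. No dipole mode becomes soft, in agreement with Ref. [9].

Let $\psi_m(|\mathbf x|)\cos\vartheta$ be the bounded dipole modes of the isolated core and shell at $U=U_c$. They are normalized with weight $\kappa$ and have frequencies $\omega_m$. The phase difference across the neck is $\varphi=D\,\Theta(t)\cos\vartheta$, where

$$
\Theta(t)=2\Omega\sum_m\pm\,\psi_m(x_1)\,\frac{\sin\omega_mt}{\omega_m}\int\kappa\,x\,\psi_m\cos\vartheta\,d^dx. \tag{34}
$$

The plus sign applies to the shell and the minus sign to the core. As a function of $t/R$, the quantity $\Theta$ depends on neither $\delta$ nor $\Omega$.

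It does not vanish identically. Let $\ell=|\mathbf x|-x_1$, and let $c_0$ be the finite limit of $\sqrt{2n^{\rm c}/\kappa}$ as $\ell\to0$. Near the neck, $\ell\theta$ obeys the 1D wave equation with speed $c_0$ and vanishes at $\ell=0$. D'Alembert's formula gives

$$
\theta(\ell\to0^\pm)\simeq2\Omega D\cos\vartheta\,\big(x_1t\pm c_0t^2\big)
$$

at short times, so $\Theta\simeq4\Omega c_0t^2$.

The neck reaches $\varphi_c$ when $D=O(\delta)$. Its radial current is then $O(\delta^{3/2})$, smaller than the outer currents by a factor $\delta^{1/2}$. Its feedback on Eq. (33) is therefore negligible over a fixed number of trap periods. The tangential momentum and the change of $\mu$ in the neck are $O(\delta)$, small compared with $\delta^{1/2}$. Estimate (ii) of Sec. IV D is unchanged. Hence Sec. IV A applies at each angle.

The DI first appears on the $x$ axis, when $D|\Theta|=\varphi_c$. For an observation time $T$ of order $R$, Eqs. (18) and (22) give

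$$
D_c=\frac{2^{1/4}\sigma\,(2d)^{3/2}\ln(2+\sqrt3)}{2\Omega x_1\,\max_{0\le t\le T}|\Theta(t)|}\;\delta. \tag{35}
$$

The maximum local momentum at threshold is again $p_c$. The critical displacement is now linear in $U_c-U$, and its coefficient is fixed by a single linear-response problem at $U=U_c$.

## VI. SUMMARY

We have derived the instability threshold of dipole oscillations of lattice bosons near the unit-filling Mott transition. The flow is limited by necks at unit filling, where the Landau and dynamical critical momenta coincide. This explains the local-momentum criterion of Ref. [8]. Solving the neck dynamics then removes the need to measure the local momentum. For confinement along one direction, $D_c\propto\delta^{5/4}$, $\omega_D\propto\delta^{1/4}$, and $\omega_DD_c=\sqrt{18/5\pi}\,I_c$. For isotropic traps, $D_c\propto\delta$.

These results are asymptotic in the regime of Eq. (6) and have not been compared with simulations. We have not calculated the damping rate above threshold or treated dipolar interactions. Since the Gutzwiller approximation omits the quantum phase slips that dominate true 1D gases [16], the natural setting for a test of Eq. (1) is a 3D lattice with harmonic confinement along one axis and box confinement along the other two.
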